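\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Parameter-free probability of kink transmission through a heterogeneous system with thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The passage of a fluxon through a curved segment of a long Josephson junction is studied directly in the stochastic sine-Gordon equation. It is proved that near any regular critical current the transmission probability follows an error-function law, with a width fixed by one solution of a linear equation. The error is of order $\sqrt T\ln^2T$, and the law is also accurate in its tails. For weak barriers the regularity of the threshold is proved and the width is computed. The fitted temperature shift of Gatlik and Dobrowolski is thereby replaced by a calculated factor $\kappa<1$ that multiplies the temperature.
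\end{abstract}

\section{Introduction}

Long Josephson junctions carry magnetic flux in the form of fluxons, which are kinks of the sine-Gordon equation. A single fluxon can transport a bit in a digital circuit or read out a qubit \cite{Averin}. One way to control its motion is to shape the junction. Tapered \cite{Benabdallah}, heart-shaped \cite{Kemp} and curved \cite{Dobrowolski} junctions have been proposed for this purpose. In the last case the curvature enters the dispersive term of the field equation and acts as a potential barrier.

Thermal noise limits the reliability of such devices. Its influence on the travel time of a fluxon was studied in articles \cite{Fedorov,Pankratov,Soloviev}, by means of collective coordinates and simulations.

The probability of crossing a curved segment was considered by Gatlik and Dobrowolski \cite{GD}. They reduce the field to one coordinate, replace the barrier force by a constant, and integrate the stationary Fokker--Planck distribution over speeds above the critical speed $u_c$. In terms of the standard normal distribution function $\Phi$, this integral is
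\begin{equation}\label{old}
P=\Phi\left((u_s-u_c)\sqrt{\frac{8}{T-\Delta T}}\right).
\end{equation}
Here $u_s$ is the stationary speed, $8$ is the kink mass, and the Boltzmann constant is set to one. The shift $\Delta T$ is linear in the bias current and contains two constants fitted to simulations. The subsequent article \cite{GDK} treats the same equation without noise. It finds the saddle and the pinned kink numerically and tests several effective models against the field equation.

Error-function laws near a saddle are known for systems with finitely many degrees of freedom. They were obtained for a parabolic barrier \cite{Abe} and for Josephson comparators \cite{Walls}. The general mechanism, in which one Gaussian variable selects the branch along which the system leaves the saddle, was established by Bakhtin \cite{Bakhtin}, following Kifer \cite{Kifer}. An adjoint solution along a threshold trajectory was recently used to compute the action of rare fluctuations \cite{Wiggins}. We take these ideas from the cited works. Our deterministic estimates use the modulation and energy method applied to perturbed kinks in \cite{Stuart,Mashkin}.

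In the present article the transmission probability is derived from the field equation on the whole line, with no fitted constants. Theorem 1 gives the law, with an error bound, for a barrier of any height whose noiseless threshold is regular. Theorem 2 proves this regularity for weak barriers and evaluates the width. To our knowledge, neither statement was previously available for the field model.

\section{Kink and barrier at zero temperature}

The model is
\begin{equation}\label{model}
\phi_{tt}+\alpha\phi_t-(\cF\phi_x)_x+\sin\phi=-\Gamma+\eta,
\qquad \cF=1+\eps\,{\bf 1}_{[0,L]}(x),
\end{equation}
with $\alpha,\eps,L>0$ and $0<\Gamma<1$. The centred Gaussian noise $\eta$ acts for $t>0$. We treat two covariances,
\begin{equation}\label{noise}
\mathbb E\,\eta(t,x)\eta(t',x')=
\begin{cases}
2\alpha T\,\delta(t-t')\,\delta(x-x') & \text{(local noise)},\\
4\alpha T\pi^{-2}\,\delta(t-t') & \text{(uniform noise)}.
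\end{cases}
\end{equation}
The first is the Johnson noise of the junction. The second is a fluctuating bias current, as in \cite{GD}, normalized so that a slow free kink obeys equipartition. Signals travel no faster than $\sqrt{1+\eps}$, so the solution in a bounded region is defined by cutting off the noise far away.

The shifted field $w=\phi+\arcsin\Gamma$ satisfies
\begin{equation}\label{w}
w_{tt}+\alpha w_t-(\cF w_x)_x+n(w)=\eta,\qquad
n(w)=\sqrt{1-\Gamma^2}\sin w+\Gamma(1-\cos w).
\end{equation}
Let $K(x)=4\arctan e^x$. The kink is launched at $X_0<0$ with the stationary speed of McLaughlin and Scott \cite{MS}:
\begin{equation}\label{data}
w(0,x)=K(\gamma(x-X_0)),\qquad
w_t(0,x)=-\frac{\pi\Gamma}{4\alpha}K'(\gamma(x-X_0)),
\end{equation}
where $\gamma^2=1+(\pi\Gamma/4\alpha)^2$. A detector placed at $d\ge L$ records
$$D(w)=\int_{d-1/2}^{d+1/2}(w-\pi)\,dx .$$
For the kink $K(x-X)$ this quantity has the sign of $d-X$. The \emph{transmission probability} $P$ is the probability that $D(w(t))<0$ for some $t\le t_*$, where $t_*$ is the observation time.

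We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$. The state $(w-K,w_t)$ is measured in the energy space $\cH=H^1\times L^2$ or, when noise is present, in $\cB=L^2\times H^{-1}$. The letters $C,c$ denote positive constants that may change from line to line.

Let $w_c$ be the solution with $\eta=0$ and $\Gamma=\Gamma_c$. We call $\Gamma_c$ a \emph{regular threshold} if the following conditions, and condition (R4) below, hold.
\begin{itemize}
\item[(R1)] $w_c$ converges in $\cH$ to a static solution $w_b$, and $\inf_tD(w_c(t))>0$.
\item[(R2)] The operator $\cL_b=-\partial_x\cF\partial_x+n'(w_b)$ has one simple negative eigenvalue $-\mu$, with normalized eigenfunction $\Psi$. The rest of its spectrum is positive and bounded away from zero.
\item[(R3)] The branch of the unstable manifold of $w_b$ that leaves along $+\Psi$ reaches $D<0$. The other branch stays in $D>0$ and converges to a static solution $w_p$, which has $D(w_p)>0$ and a strictly positive linearized operator.
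\end{itemize}
In words, the critical kink stops on the barrier, and from there it can fall forward to the detector or backward to a pinned position.

Let $\lambda>0$ solve $\lambda^2+\alpha\lambda=\mu$, and put $\cL(t)=-\partial_x\cF\partial_x+n'(w_c(t))$. There is exactly one solution of the adjoint problem (Appendix A)
\begin{equation}\label{adj}
\psi_{tt}-\alpha\psi_t+\cL(t)\psi=0,\qquad
e^{\lambda t}(\psi,\psi_t)\to(\Psi,-\lambda\Psi)\ \text{ in }\cH .
\end{equation}
For $V=(\xi,\xi_t)$ define $\ell_t(V)=\ip{\psi}{\xi_t}+\ip{\alpha\psi-\psi_t}{\xi}$. Differentiation gives
\begin{equation}\label{green}
\frac{d}{dt}\ell_t(V)=\ip{\psi}{\xi_{tt}+\alpha\xi_t+\cL(t)\xi}.
\end{equation}
Let $V_0$ be the derivative of the data (\ref{data}) with respect to $\Gamma$ at $\Gamma_c$. The sensitivities of the critical trajectory to the bias and to the noise are
\begin{equation}\label{N}
N=\ell_0(V_0)-\int_0^\infty\ip{\psi}{\partial_\Gamma n(w_c)}\,dt,
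\end{equation}
\begin{equation}\label{S}
S=2\alpha\int_0^\infty\|\psi\|^2dt\quad\text{(local)},\qquad
S=\frac{4\alpha}{\pi^2}\int_0^\infty\Big(\int\psi\,dx\Big)^2dt\quad\text{(uniform)}.
\end{equation}
The last condition is
\begin{itemize}
\item[(R4)] $N\ne0$ and $S>0$.
\end{itemize}
All four conditions concern the noiseless equation only.

For a weak barrier we use the scaling
\begin{equation}\label{scale}
\alpha=a\sqrt\eps,\qquad \Gamma=\frac{4\eps}{\pi}f,\qquad s=\sqrt\eps\,t .
\end{equation}
The usual effective equation for the kink position \cite{MS,GDK} then reads
\begin{equation}\label{ode}
X''+aX'=f-U'(X),\qquad X(0)=X_0,\qquad X'(0)=f/a,
\end{equation}
where $U(X)=\frac14[\tanh X-\tanh(X-L)]$. Put $f_*=\max U'$ and $a_*=f_*/\sqrt{\tanh(L/2)}$. For a long barrier $a_*$ is close to $1/4$. Assume $X_0\le-1$ and $0<a<a_*$. Appendix B shows that there is exactly one $f_c\in(0,f_*)$ for which the solution, denoted $X_c(s)$, stops at the top of the tilted potential. We define
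\begin{equation}\label{kappa}
y_c(s)=e^{as}X_c'(s),\qquad
\kappa=\frac{2a\int_0^\infty y_c^2\,ds}{\big(y_c(0)+a\int_0^\infty y_c\,ds\big)^2}.
\end{equation}

\section{The transmission probability at nonzero temperature}

\begin{theorem}
Let $\Gamma_c$ be a regular threshold, for any $\eps,\alpha>0$ and either noise in (\ref{noise}). Put
$$z=\frac{N(\Gamma-\Gamma_c)}{\sqrt{ST}},\qquad
\delta=\sqrt T\,t_*\Big(z^2+\ln\frac1T\Big).$$
There are constants $C,C_1,T_0$ such that, if $T<T_0$, $t_*\ge C_1\ln(1/T)$ and $\delta\le1$, then
\begin{equation}\label{main}
\Phi(z-C\delta)-Te^{-z^2}\le P\le\Phi(z+C\delta)+Te^{-z^2}.
\end{equation}
\end{theorem}

The threshold is therefore smeared over currents of width $\sigma\sqrt T$, where $\sigma=\sqrt S/|N|$. If $t_*$ is of order $\ln(1/T)$, then (\ref{main}) gives $P=\Phi(z)+O(\sqrt T\ln^2T)$. It also gives
$$\frac{P}{\Phi(z)}\to1,\qquad\frac{1-P}{\Phi(-z)}\to1
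\qquad\text{if}\quad T\to0\ \text{ and }\ |z|^3\sqrt T\ln T\to0 .$$
Thus the formula has small relative error even for very small probabilities of a wrong outcome.

\begin{proof}
\emph{Localization.} The detector feels only the noise in $0\le t\le t_*$, $|x|\le R=d+1+\sqrt{1+\eps}\,t_*$. We set $\eta=0$ outside this rectangle. Put $\nu^2=\delta\sqrt T$ and $\Delta\Gamma=\Gamma-\Gamma_c$. Then $T\le\nu^2\le\sqrt T$ and $|\Delta\Gamma|\le C\nu$.

Let $Z$ solve $Z_{tt}+\alpha Z_t-(\cF Z_x)_x+Z=\eta$ with zero data. By Appendix A the event
\begin{equation}\label{event}
\sup_{t\ge0}\|(Z,Z_t)\|_\cB\le C\nu
\end{equation}
has probability at least $1-Te^{-z^2}$. The estimates below hold on this event, uniformly in the realization.

\emph{The deciding variable.} Let $V=(\xi,\xi_t)$ with $\xi=w-w_c$. The function $\tilde\xi=\xi-Z$ satisfies
$$\tilde\xi_{tt}+\alpha\tilde\xi_t+\cL(t)\tilde\xi=b+q,\qquad
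b=(1-n'(w_c))Z-\Delta\Gamma\,\partial_\Gamma n(w_c),$$
where $q$ is the Taylor remainder of the nonlinearity. We have $\|b\|\le C\nu$. Since $L^1$ embeds in $H^{-1}$,
$$\|q\|_{H^{-1}}\le C(\|\xi\|^2+\nu^2).$$
Identity (\ref{green}), applied to $Z$ on $[0,\infty)$, shows that
\begin{equation}\label{G}
G:=\Delta\Gamma\,\ell_0(V_0)+\int_0^\infty\ip{\psi}{b}\,dt
=N\Delta\Gamma+\int_0^\infty\ip{\psi}{\eta}\,dt .
\end{equation}
The first expression gives $|G|\le C\nu$ on the event (\ref{event}). The second shows that, on the whole probability space, $G$ is Gaussian with mean $N\Delta\Gamma$. For large $C_1$ its variance is $ST(1+O(T))$, because $\psi$ is exponentially small outside the rectangle (Appendix A).

\emph{Growth near the saddle.} Appendix A provides a solution $\Xi(t)$ of the homogeneous linearized equation with
$$\ell_t(\Xi)=1,\qquad e^{-\lambda t}\Xi(t)\to(\Psi,\lambda\Psi)/(\alpha+2\lambda).$$
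Solutions in the kernel of $\ell_t$ decay uniformly at some rate $\beta>0$. Write $(\tilde\xi,\tilde\xi_t)=\zeta\,\Xi+V_\perp$ with $\ell_t(V_\perp)=0$. By (\ref{green}) and variation of constants,
\begin{align*}
|\zeta(t)-G|&\le C\nu e^{-\lambda t}+C\nu^2+C\int_0^te^{-\lambda t'}\|q\|_{H^{-1}}\,dt',\\
\|V_\perp(t)\|_\cB&\le C\nu+C\int_0^te^{-\beta(t-t')}\|q\|_{H^{-1}}\,dt' .
\end{align*}
Suppose that $|G|\ge C_2\nu^2$, and define $t_1$ by $|G|e^{\lambda t_1}=r_0$. If $\|V\|_\cB\le M(\nu+|G|e^{\lambda t})$ up to some time $t\le t_1$, these inequalities give
\begin{equation}\label{boot}
\|V(t)-G\,\Xi(t)\|_\cB\le C\nu+CM^2(C_2^{-1}+r_0)\,|G|e^{\lambda t},
\end{equation}
with $C$ independent of $M,C_2,r_0$. We first fix $M$ large, and then $r_0$ and $C_2^{-1}$ small. Then (\ref{boot}) improves the assumed bound, so by continuity it holds on all of $[0,t_1]$. By (R1) the detector stays silent during this time. Moreover $t_1\to\infty$ as $T\to0$, and $t_1\le\lambda^{-1}\ln(1/T)$.

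\emph{Departure from the saddle.} Over any fixed time interval the solution differs by $O(\nu)$ from the noiseless solution with bias $\Gamma_c$ and the same starting point. This follows by subtracting $Z$ and using the Gronwall inequality.

Near a hyperbolic equilibrium the local unstable manifold attracts exponentially \cite{BJ}. Hence, for a suitable fixed $\tau$, the noiseless time-$\tau$ map halves the distance to it. By (\ref{boot}) our solution stays in such a neighbourhood from a fixed time until $t_1$. Its distance to the unstable manifold at $t_1$ therefore tends to zero with $T$. Again by (\ref{boot}), it is then close to a fixed compact arc of the branch that leaves along $({\rm sgn}\,G)\Psi$.

If $G>0$, condition (R3) implies detection within a bounded further time. This occurs before $t_*$ if $C_1>1/\lambda$. If $G<0$, the solution arrives undetected in a small neighbourhood of $w_p$. There a time-$\tau$ map is a contraction, and perturbations of size $O(\nu)$ per step cannot remove the solution.

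Thus, on the event (\ref{event}), $G\ge C_2\nu^2$ implies transmission and $G\le-C_2\nu^2$ excludes it. Since $\nu^2=\delta\sqrt T$, the Gaussian law of $G$ gives (\ref{main}).
\end{proof}

For weak barriers no assumption about the field dynamics is needed.

\begin{theorem}
Fix $L>0$, $d\ge L$, $X_0\le-1$, $0<a<a_*$, and a compact interval $J\subset(0,f_*)$ with $f_c$ in its interior. Let $\alpha=a\sqrt\eps$. For all sufficiently small $\eps$ there is a current $\Gamma_c$ in $(4\eps/\pi)J$ such that the noiseless kink is pinned for all smaller, and transmitted for all larger, currents in this interval. This threshold is regular, with $N>0$. For both kinds of noise,
\begin{equation}\label{width}
\Gamma_c=\frac{4\eps}{\pi}\big(f_c+o(1)\big),\qquad
\sigma^2=\frac{2\alpha^2}{\pi^2}\big(\kappa+o(1)\big)\qquad(\eps\to0).
\end{equation}
\end{theorem}

The proof occupies Appendices C and D. To compare with (\ref{old}), put $u_s=\pi\Gamma/4\alpha$ and $u_c=\pi\Gamma_c/4\alpha$. These are the launch speeds up to a factor $1+O(\eps)$. Theorems 1 and 2 then give
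\begin{equation}\label{new}
P\simeq\Phi\left((u_s-u_c)\sqrt{\frac{8}{\kappa T}}\right).
\end{equation}
The difference between the two sides tends to zero when $T\to0$ and then $\eps\to0$ at a fixed value of the argument. The factor $\kappa$ has the following properties, proved in Appendix B.

\begin{proposition}
For all $X_0\le-1$ and $0<a<a_*$ one has $0<\kappa<1$. Let $v_0=f_c/a$. As $a\to0$, uniformly in $X_0\le-1$,
\begin{equation}\label{weak}
\kappa=1-e^{-2a|X_0|/v_0}+O(a),\qquad
v_0^2=\tanh\frac L2-2U(X_0)+O(a).
\end{equation}
\end{proposition}

\section{Remarks}

Formula (\ref{new}) shows that the correction to the temperature is multiplicative. In the regime of Theorem 2, agreement with (\ref{old}) would require $\Delta T\approx(1-\kappa)T$ throughout a window $|\Gamma-\Gamma_c|\lesssim\sqrt T$. A shift that is linear in $\Gamma$ with constant coefficients is of order $1$ or $\sqrt T$ there, unless it vanishes identically. Hence no choice of the two fitted constants gives the correct low temperature limit.

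With $\Delta T=0$, formula (\ref{old}) overestimates the width by the factor $\kappa^{-1/2}$. By (\ref{weak}) it becomes correct when the damping is weak, $\alpha\ll\sqrt\eps$, and the flight is long, $\alpha|X_0|\gg u_c$. The exponential in (\ref{weak}) is the familiar thermalization factor of a free fluxon \cite{Fedorov,GD}. Formula (\ref{kappa}) also accounts for the noise received while the kink climbs the barrier.

Narrow resonance windows were reported in \cite{GD} at $\eps=1$. Theorem 2 excludes such windows in the interval $(4\eps/\pi)J$ for weak barriers. For strong barriers Theorem 1 applies separately to each regular edge of a window, and the sign of $N$ gives its orientation. It includes radiation, deformation of the kink and relativistic effects, since $\psi$ solves the full linearized field equation.

The results have two limitations. First, regularity is proved only for small $\eps$. At $\eps=1$ it remains a hypothesis on the noiseless equation. Second, the constants in (\ref{main}) depend on $\eps$ and $\alpha$. In particular the law must be centred at the exact threshold of the field model, because the thermal width eventually becomes smaller than the error of any approximation to $\Gamma_c$.

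\section{Appendix A: Linear estimates}

\emph{Splitting.} By (R2) and the spectral theorem, the equation $\xi_{tt}+\alpha\xi_t+\cL_b\xi=0$ has one growing mode $e^{\lambda t}\Psi$ and decays exponentially on a complementary subspace. This holds in both $\cH$ and $\cB$. The nonlinearity is smooth in $\cH$ and has a Lipschitz derivative in $\cB$. Thus $w_b$ is hyperbolic in both spaces, and $w_c$ lies on its stable manifold. Consequently $n'(w_c)-n'(w_b)$ decays exponentially in the supremum norm.

For such a perturbation, variation of constants on $[t_0,\infty)$ is a contraction when $t_0$ is large. It preserves the exponential splitting and the asymptotics of the one-dimensional part \cite{DK}. The flow is invertible, so both properties extend to $t\ge0$. This gives $\Xi$. The same argument gives $\psi$, because $e^{-\lambda t}\Psi$ is the only decaying mode of the limiting adjoint equation. By (\ref{green}), $\ell_t$ is constant on solutions and vanishes on decaying ones. Its kernel is therefore the decaying subspace.

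\emph{Spatial decay.} For $R>2L$ let $\delta_R$ be the supremum of $|n'(w_c)-\sqrt{1-\Gamma_c^2}|$ over $t\ge0$ and $|x|>R/2$. In this region $\cF=1$. Backward in time, equation (\ref{adj}) is a damped Klein--Gordon equation perturbed by a potential of size $\delta_R$. The energy inequality in the exterior light cone gives
\begin{equation}\label{tail}
\|\psi(t)\|_{L^2(|x|>R)}\le Ce^{C\delta_RR}\,\|(\psi,\psi_t)(t+R/2)\|_\cH .
\end{equation}
By (R1), $\delta_R\to0$ as $R\to\infty$. The right side is thus at most $Ce^{-c(t+R)}$. Summation over unit intervals gives the same bound in $L^1(|x|>R)$. Hence both integrals (\ref{S}) converge, and the cutoff of the noise changes them by $O(e^{-ct_*})$.

\emph{The noise.} We have $\|\delta(\cdot-x)\|^2_{H^{-1}}=1/2$ and $\|{\bf 1}_{[-R,R]}\|^2=2R$. So, for both noises, the spatial covariance after the cutoff has trace at most $CTR$ in $H^{-1}$. The free damped group decays exponentially in $\cB$, which gives $\mathbb E\|(Z,Z_t)\|_\cB^2\le CTR$.

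On an interval $[k,k+1]$ the process $(Z,Z_t)$ is the image, under a uniformly bounded family of operators, of its value at $k$ plus a Gaussian martingale. By Doob's inequality its supremum there has second moment at most $CTR$. By Gaussian concentration \cite{LT}, this supremum exceeds $CM\sqrt{TR}$ with probability at most $e^{-M^2}$ for $M\ge1$. Take $M^2=z^2+2\ln(1/T)$ and sum over the at most $t_*+1\le1/T$ intervals. After $t_*$ the process only decays. This proves the probability bound for (\ref{event}).

\section{Appendix B: The effective equation}

Put $\omega=\cosh(2X-L)$. Then $U=\sinh L/[2(\omega+\cosh L)]$, and $U''$ has the sign of $\omega^2-\omega\cosh L-2$. Hence on $X<L/2$ we have $U'>0$, and $U''$ changes sign once, from plus to minus, at a point $X_i>-1$. For $0<f<f_*$ the potential
$$W(X)=U(X)-fX$$
has exactly two critical points, both nondegenerate: a minimum $X_p<X_i$ and a maximum $X_b\in(X_i,L/2)$.

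\emph{The threshold.} Call a solution of (\ref{ode}) passing if it reaches $X_b$ with positive velocity $v=X'$. Call it pinned if its energy $v^2/2+W$ falls below $W(X_b)$ while $X<X_b$. Both conditions are open in $f$. A first turning point can occur only in $[X_p,X_b)$, and it implies pinning. Every remaining solution therefore increases monotonically to $X_b$.

For small $f$ the initial energy is below $W(X_b)$, so the solution is pinned. On $X<L/2$ we have $v\le f/a$, hence $v\,dv/dX\ge-U'$ and $v^2\ge f^2/a^2-\tanh(L/2)$. The solution therefore passes if $f>a\sqrt{\tanh(L/2)}$. By connectedness a critical value $f_c\le a\sqrt{\tanh(L/2)}<f_*$ exists.

The solution of $dv/dX=(f-U')/v-a$ increases strictly with $f$, while $X_b$ decreases. So $f_c$ is unique, larger values pass and smaller ones are pinned. Let $\lambda_0>0$ solve $\lambda_0^2+a\lambda_0=-U''(X_b)$. The critical velocity decays like $e^{-(\lambda_0+a)s}$. Thus $y_c$ is positive and comparable to $e^{-\lambda_0s}$, and
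\begin{equation}\label{yc}
y_c''-ay_c'+U''(X_c)y_c=0 .
\end{equation}

\emph{Proof of Proposition 1.} Along the critical solution $v'(0)=-U'(X_0)<0$ and $(e^{as}v')'=-e^{as}U''v$. At a first zero of $v'$ we would have $U''\le0$, so $X\ge X_i$. Then $v'$ would stay positive afterwards, contradicting $v\to0$. Hence $v'<0$.

Let $A(s)=y_c(0)+a\int_0^sy_c$. Then $A-y_c=-\int_0^se^{as'}v'\,ds'>0$ for $s>0$, and so
$$A(\infty)^2-y_c(0)^2=2a\int_0^\infty Ay_c\,ds>2a\int_0^\infty y_c^2\,ds .$$
This proves $\kappa<1$.

Now let $a\to0$. Then $f_c=O(a)$ and $X_b=L/2+O(a)$. The energy balance is
\begin{equation}\label{bal}
\frac{v^2}2=W(X_b)-W(X)+a\int_X^{X_b}v\,dX .
\end{equation}
Since $v$ decreases, it shows that $v$ is comparable to $X_b-X$ on $[0,X_b]$, uniformly in $a$ and $X_0$. Let $s_0$ be the time at which $X=0$. For $s<s_0$ we have $v\ge c$ and $0\le(v_0-v)'\le U'\le Ce^{2X}$. Together these facts give
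$$v(s)=v_0{\bf 1}_{s<s_0}+O(e^{-c|s-s_0|}),\qquad s_0=|X_0|/v_0+O(1).$$
Substitution into (\ref{kappa}) gives the first formula in (\ref{weak}). At $X=X_0$, equation (\ref{bal}) becomes $v_0^2/2=U(X_b)-U(X_0)-a\int(v_0-v)\,dX$, which gives the second. \qed

\section{Appendix C: The weak barrier threshold in the field model}

Here $\eta=0$ and the scaling (\ref{scale}) is used. Dots denote $t$-derivatives, and $K,K',\dots$ are evaluated at $x-X$. Estimates are uniform for $f\in J$ and $X\in I=[X_-,d+1]$. The point $X_-$ is taken so far to the left that $W(X_-)$ exceeds both $W(X_b)$ and the initial energy of (\ref{ode}).

\emph{Static profiles.} The total energy $\frac12\|w_t\|^2+E(w)$, where
$$E(w)=\int\Big[\tfrac12\cF w_x^2+\sqrt{1-\Gamma^2}(1-\cos w)+\Gamma(w-\sin w-2\pi{\bf 1}_{x>0})\Big]dx,$$
decreases at the rate $\alpha\|w_t\|^2$. Direct integration gives $E(K)=8+8\eps W(X)+O(\eps^2)$.

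The operator $\cL_0=-\partial_x^2+\cos K$ has kernel spanned by $K'$, with $\|K'\|^2=8$, and the rest of its spectrum is $[1,\infty)$. The implicit function theorem therefore gives smooth families $\bar w_X$ and $\Lambda(X)$ with
\begin{equation}\label{LS}
E'(\bar w_X)=-\Lambda K',\qquad\ip{\bar w_X-K}{K'}=0,\qquad\|\bar w_X-K\|_{H^1}=O(\eps).
\end{equation}
Pairing with $K'$ gives $\Lambda=\eps W'+O(\eps^2)$. These estimates may be differentiated in $X$. Put
$$m=-\partial_X\bar w_X=K'+O(\eps),\qquad\bar\cL=E''(\bar w_X),\qquad\bar E(X)=E(\bar w_X).$$
Then $\bar E=8+8\eps W+O(\eps^2)$ and $\bar E'=\Lambda\ip{m}{K'}$. The form of $\bar\cL$ is uniformly coercive in $H^1$ on functions orthogonal to $K'$, and
\begin{equation}\label{Lm}
\bar\cL m=\Lambda'K'-\Lambda K'' .
\end{equation}

The function $\Lambda$ has two simple zeros $X_p^\eps,X_b^\eps$, close to $X_p,X_b$. They give the only static solutions in this family, $w_p$ and $w_b$. At a zero, (\ref{Lm}) shows that the form of $\bar\cL$ splits into its coercive part and the direction $m$, on which it equals $\Lambda'\ip{m}{K'}$. Thus $w_p$ is strictly stable and $w_b$ satisfies (R2). The trial function $m$ also gives $\mu\ge\eps(|U''(X_b)|-o(1))$.

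\emph{Modulation.} Write
$$w=\bar w_X+\rho,\qquad\ip{\rho}{K'}=0,\qquad\chi=w_t+\dot XK',\qquad r=\|\rho\|_{H^1}+\|\chi\| .$$
For the data (\ref{data}) we have $X(0)=X_0$, $\dot X(0)=\sqrt\eps f/a+O(\eps^{3/2})$ and $r(0)=O(\eps)$. Differentiating the constraint gives
$$\ip{\chi}{K'}=\dot X\vartheta,\qquad\vartheta=\ip{w-K}{K''}=O(r+\eps).$$
In particular $|\dot X|+\|\chi\|\le C\|w_t\|$. Moreover $E(w)=\bar E(X)+Q$, where $Q$ is comparable to $\|\rho\|_{H^1}^2$. Since the energy decreases, $X$ cannot reach $X_-$, and the decomposition persists until $X=d+1$. During this time
\begin{equation}\label{rough}
r+|\dot X|\le C\sqrt\eps,\qquad\int\dot X^2dt\le C\sqrt\eps .
\end{equation}

With $\cN=n(w)-n(\bar w_X)-n'(\bar w_X)\rho=O(r^2)$, the field equation becomes
\begin{equation}\label{sys}
\rho_t=\chi+\dot X(m-K'),\qquad
\chi_t+\alpha\chi+\bar\cL\rho+\cN=(\ddot X+\alpha\dot X+\Lambda)K'-\dot X^2K'' .
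\end{equation}
We pair the second equation with $K'$. Since $\dot\vartheta=O(r+\eps^{3/2})$, we have $\ip{\chi_t}{K'}=\ddot X\vartheta+O(\sqrt\eps\,r+\eps^2)$. Also $\ip{\bar\cL\rho}{K'}=O(\eps r)$. It follows that
\begin{equation}\label{Xeq}
\ddot X=O(\eps),\qquad\ddot X+\alpha\dot X+\Lambda=O(\sqrt\eps\,r+\eps^2).
\end{equation}

To improve the bound on $r$, consider
$$H=\tfrac12\|\chi\|^2+Q+\tfrac\alpha2\ip{\rho}{\chi}+\tfrac{\alpha^2}4\|\rho\|^2+\dot X^2\ip{K''}{\rho}+C_0\dot X^4 .$$
For large $C_0$ it is comparable to $r^2+\dot X^4$. We have $\dot Q=\ip{\bar\cL\rho+\cN}{\rho_t}+O(|\dot X|r^2)$. In $\dot H$ the terms $\ip{\bar\cL\rho+\cN}{\chi}$, $\dot X^2\ip{K''}{\chi}$ and $\alpha^2\ip{\rho}{\chi}$ cancel, and
$$\dot H=-\tfrac\alpha2\big(\|\chi\|^2+\ip{\rho}{\bar\cL\rho+\cN}\big)+O\big(|\dot X|(r^2+\eps^2)\big)
\le-c\alpha H+C|\dot X|(H+\eps^2).$$
By (\ref{rough}) and Young's inequality,
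\begin{equation}\label{young}
C\int_{t'}^t|\dot X|\le\tfrac12c\alpha(t-t')+C' .
\end{equation}
The Gronwall inequality now gives
\begin{equation}\label{Hb}
H(t)\le Ce^{-c\alpha t/2}H(0)+C\eps^2\int_0^te^{-c\alpha(t-t')/2}|\dot X|\,dt'\le C\eps^2 .
\end{equation}
Thus $r=O(\eps)$ with no restriction on time. In the slow variable,
\begin{equation}\label{slow}
X''+aX'=f-U'(X)+O(\sqrt\eps),
\end{equation}
and the total energy is $8+8\eps(X'^2/2+W)+o(\eps)$.

\emph{The possible outcomes.} If $X$ reaches $L/2$, the force in (\ref{slow}) is positive from then on. The kink arrives at $d+1$ and is detected.

Otherwise $D\ge c>0$ for all times. Since $\dot X$ is square integrable and $\ddot X$ is bounded, $\dot X\to0$. Then $H\to0$ by (\ref{Hb}). The limit set in $\cH$ is connected, invariant and contained in $\{(\bar w_X,0)\}$. The solution therefore converges to $w_p$ or to $w_b$.

Convergence to $w_p$ occurs exactly when, at some time, the energy is below $\bar E(X_b^\eps)$ and $X<X_b^\eps$. This condition and detection are both open in $\Gamma$. By (\ref{slow}) and Appendix B, for small $\eps$ they hold respectively below and above any fixed neighbourhood of $f_c$. Hence at least one current $\Gamma_c$ leads to $w_b$, every such current satisfies (R1), and $\pi\Gamma_c/4\eps\to f_c$.

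The same estimates apply to the two unstable branches of $w_b$. Coercivity gives $\ip{\Psi}{K'}\ne0$, so they start on opposite sides of $X_b^\eps$. Their energy is below $\bar E(X_b^\eps)$, so they cannot cross this point or return to $w_b$. The right branch is therefore detected, and the left one converges to $w_p$. This is (R3), with the orientation $\ip{\Psi}{K'}<0$.

\emph{Uniform convergence of the critical trajectory.} For any such $\Gamma_c$, $X(s)\to X_c(s)$ uniformly on $[0,\infty)$ as $\eps\to0$. On bounded intervals this follows from (\ref{slow}). Given a small $\theta>0$, choose $s_1$ after which $(X_c,X_c')$ stays within $\theta$ of $(X_b,0)$. The field energy decreases to that of the saddle. Hence, for small $\eps$ and $s\ge s_1$,
$$\big|X'^2/2+W(X)-W(X_b)\big|\le C\theta^2,\qquad\int_{s_1}^\infty X'^2ds\le C\theta^2 .$$
For a large constant $M$, moving from distance $M\theta$ to $2M\theta$ from $X_b$ would require $|X'|\ge cM\theta$. This would contribute $cM^2\theta^2$ to the integral, which is impossible. Thus $|X-X_b|\le2M\theta$ for $s\ge s_1$.

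\section{Appendix D: The adjoint solution for a weak barrier}

We keep the notation of Appendix C, along a critical trajectory. Write
$$\psi=y\,m+h,\qquad\ip{h}{K'}=0,\qquad Y=|y|+|y'|,\qquad r_1=\|h\|_{H^1}+\|h_t\|,$$
where $y'=dy/ds$.

\emph{The transverse part.} By (\ref{Lm}), (\ref{Xeq}) and $r=O(\eps)$, the functions $\cL(t)m$, $m_{tt}$ and $\alpha m_t$ are $O(\eps)$ in $L^2$. Also $\cL(t)-\bar\cL$ is multiplication by a function of size $O(\eps)$. Hence, in $L^2$,
$$h_{tt}-\alpha h_t+\bar\cL h=-(\ddot y-\alpha\dot y)m+O(\eps Y+\eps r_1).$$
Differentiating the constraint shows that $\ip{h_t}{K'}$, $\ip{h_{tt}}{K'}$ and $\ip{h_t}{m}$ are $O(\sqrt\eps\,r_1)$. Pairing with $K'$ then gives $\ddot y-\alpha\dot y=O(\eps Y+\sqrt\eps\,r_1)$. The functional
$$H_1=\tfrac12\|h_t\|^2+\tfrac12\ip{h}{\bar\cL h}-\tfrac\alpha2\ip{h}{h_t}+\tfrac{\alpha^2}4\|h\|^2$$
is comparable to $r_1^2$, and it satisfies
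$$\dot H_1\ge(c\alpha-C|\dot X|)H_1-C\eps Y\sqrt{H_1}.$$
We integrate backward from infinity, where $H_1\to0$, and use (\ref{young}). The result is
\begin{equation}\label{hb}
r_1(s)\le C\sqrt\eps\int_s^\infty e^{-c(s'-s)}Y(s')\,ds' .
\end{equation}

\emph{The longitudinal part.} Put $\Pi=\ip{\psi_t-\alpha\psi}{m}-\ip{\psi}{m_t}$. Then
$$\Pi=8(\dot y-\alpha y)+O(\eps^{3/2}Y+\sqrt\eps\,r_1),\qquad\dot\Pi=-\ip{\psi}{{\cal R}},$$
where ${\cal R}=m_{tt}+\alpha m_t+\cL(t)m=O(\eps)$ in $L^2$. By (\ref{Lm}),
$$\ip{m}{{\cal R}}=8\eps U''(X)-\dot X^2\|K''\|^2-\ip{K'^2\sin K}{\rho}+O(\eps^2).$$
The term containing $\rho$ is of the same order as the others. To evaluate it we use $K'^2\sin K=\cL_0K''$ and the second equation in (\ref{sys}):
$$\ip{K'^2\sin K}{\rho}=-\dot B-\dot X^2\|K''\|^2+O(\eps^{3/2}),\qquad B=\ip{K''}{\chi}=O(\eps).$$
The terms with $\dot X^2$ cancel, so $\ip{m}{{\cal R}}=8\eps U''+\dot B+O(\eps^{3/2})$. For $p=(\Pi+yB)/(8\sqrt\eps)$ we obtain
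\begin{equation}\label{yp}
\begin{aligned}
y'&=ay+p+O(\sqrt\eps\,Y+r_1),\\
p'&=-U''(X)\,y+O(\sqrt\eps\,Y+r_1).
\end{aligned}
\end{equation}

The limiting system, with $X_c$ in place of $X$ and no error terms, is (\ref{yc}). It has the decaying solution $(y_c,p_c)$, with $p_c=y_c'-ay_c$, and a solution that grows at the rate $\lambda_0+a$. For $s_0\ge0$ introduce the norm
$$\|(y,p)\|_{s_0}=\sup_{s\ge s_0}e^{\lambda_0(s-s_0)/2}(|y|+|p|).$$
The Green operator of the limiting system on $[s_0,\infty)$ is bounded in this norm, uniformly in $s_0$. Our solution and $Y$ have finite norm, since the bound on $\mu$ gives $\lambda/\sqrt\eps\ge\lambda_0-o(1)$.

By (\ref{hb}) and the first equation in (\ref{yp}), the norm of $Y$ is at most $C\|(y,p)\|_{s_0}$. The error terms in (\ref{yp}), and the term $(U''(X)-U''(X_c))y$, are thus $o(1)\|(y,p)\|_{s_0}$. Variation of constants gives a number $k(s_0)$ such that
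$$\|(y,p)-k(s_0)(y_c,p_c)\|_{s_0}\le o(1)\,\|(y,p)\|_{s_0},$$
uniformly in $s_0$. Here $k(s_0)\ne0$, since otherwise $y$, and by (\ref{hb}) also $h$, would vanish for $s\ge s_0$. Evaluation at $s_0$ gives $y(s_0)=k(s_0)y_c(s_0)(1+o(1))$. So $y$ never vanishes, and it has the negative sign of $\ip{\Psi}{K'}$.

Multiplying $\psi$ by a positive constant changes neither $\sigma$ nor the sign of $N$. We may therefore take $k(0)=-1$. Then
\begin{equation}\label{psi}
y=-y_c+o(1)e^{-cs},\qquad
\|\psi-yK'\|_{H^1}+\|\psi_t\|\le C\sqrt\eps\,e^{-cs}.
\end{equation}

\emph{Evaluation of $N$ and $S$.} In $L^2$ we have
$$\partial_\Gamma w_t(0)=-\frac{\pi}{4\alpha}\big(K'+O(\eps)\big),\quad
\partial_\Gamma w(0)=O(1),\quad
\partial_\Gamma n(w_c)=1-\cos K+O(\eps).$$
Since $\ip{K'}{1-\cos K}=2\pi$, formulas (\ref{N}), (\ref{S}) and (\ref{psi}) give, for local noise,
\begin{equation}\label{NS}
N=\frac{2\pi}{\alpha}\Big(y_c(0)+a\int_0^\infty y_c\,ds+o(1)\Big),\qquad
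S=16a\int_0^\infty y_c^2\,ds+o(1).
\end{equation}

For uniform noise take $R\ge R_0=\eps^{-3/4}$ in (\ref{tail}). Then $\delta_R=O(\eps)$, so the right side of (\ref{tail}) is at most $Ce^{-c\sqrt\eps(t+R)}$. The contribution of $|x|>R_0$ to $\int\psi\,dx$ is therefore $o(1)e^{-cs}$. On $|x|<R_0$ the Cauchy--Schwarz inequality bounds the integral of $\psi-yK'$ by $C\eps^{1/8}e^{-cs}$. Hence $\int\psi\,dx=-2\pi y_c+o(1)e^{-cs}$, and $S$ has the same limit as in (\ref{NS}). This proves (R4), with $N>0$, and the formula for $\sigma$ in (\ref{width}).

\emph{Uniqueness.} Apply the proof of Theorem 1 without noise, with $\nu=|\Delta\Gamma|$ and $G=N\Delta\Gamma$. It shows that currents slightly above any critical current give transmission, and currents slightly below it give pinning. The critical currents in $(4\eps/\pi)J$ thus form a closed discrete set, which is finite. Between two consecutive ones the outcome would be constant, yet it would be transmission at the left end and pinning at the right end. Hence there is exactly one. This completes the proof of Theorem 2. \qed

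\end{document}
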